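\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A sharp lower bound on lattice stick numbers of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{knot, lattice stick number, lower bound, Kauffman polynomial}
\subjclass[2020]{57K10, 57K14}

\begin{abstract}
In 2007, Diao and Ernst showed that the lattice stick number $s_L(K)$ of a
nontrivial knot $K$ lies between constant multiples of $\sqrt{c(K)}$ and
$c(K)$, where $c(K)$ is the crossing number. In this paper we prove that
$s_L(K) \geq c(K)+6$ for every nontrivial alternating knot, and that the
coefficient $1$ is best possible. Moreover we show that $s_L(K)=2c(K)+6$ for
every $2$-bridge knot having a Conway notation with positive even entries.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
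Every knot type can be represented by a polygon in $\mathbb{R}^3$, whose sides
are called {\em sticks}. The least number of sticks in a polygon representing
$K$ is the {\em stick number} $s(K)$. A polygonal knot or link with all sticks
parallel to the coordinate axes is a {\em lattice knot} or {\em lattice link},
and the least number of sticks in such a representative is the {\em lattice
stick number} $s_L(K)$. We allow real coordinates, since they can be made
integers by reparametrizing the three axes. Each vertex of a lattice knot is a
right angle, so $\frac{\pi}{2}s_L(K)$ is the least total curvature of $K$ in
the cubic lattice.

A basic problem about these quantities is to compare them with the crossing
number $c(K)$. For nontrivial knots, Negami \cite{N} gave a lower bound on
$s(K)$ of order $\sqrt{c(K)}$ and the upper bound $2c(K)$, which Huh and Oh
\cite{HO3} improved to $\frac{3}{2}(c(K)+1)$ by means of arc presentations.
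For the lattice, the corresponding bounds are
\[ C\sqrt{c(K)} \leq s_L(K) \leq 3c(K)+2 . \]
The left inequality, with an absolute constant $C>0$, can be found in the work
of Diao and Ernst \cite{DE}, who also showed that its exponent cannot be
raised for knots in general. The right one holds for nontrivial knots other
than the trefoils and is due to Hong, No and Oh \cite{HNO}.

Lower bounds are harder to obtain than constructions. The standard one is the
inequality $s_L(K)\geq 6b(K)$ of Janse van Rensburg and Promislow \cite{JP},
where $b(K)$ is the bridge number of a nontrivial knot $K$. It is attained by
some infinite families, such as the $(p,p+1)$-torus knots \cite{AC}, but gives
only $12$ for any $2$-bridge knot. The values of $s_L$ for knots with at most
five crossings were found by case analysis \cite{HO1, HO2, HY}. For
alternating knots, Diao \cite{D} proved that the {\em length} of a
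representative with integer vertices is at least $\frac14(c(K)-6)$, and
thereby settled the conjecture that their ropelength grows at least linearly.
Since a stick may be arbitrarily long, this does not bound the number of
sticks. Two questions arise.
\begin{enumerate}
\item[Q1.] Does $s_L(K)$ grow linearly with $c(K)$ for alternating knots, and
if so, what is the best coefficient in the lower bound?
\item[Q2.] Can $s_L(K)$ be determined exactly for an infinite family of knots
with bounded bridge number?
\end{enumerate}

We answer both questions. The first is settled by our main theorem.
\begin{theorem} \label{thm:main}
Every nontrivial alternating knot $K$ satisfies $s_L(K) \geq c(K)+6$.
Moreover there are alternating knots $K$ of arbitrarily large crossing number
with $s_L(K) \leq c(K)+4\sqrt{c(K)+2}+5$.
\end{theorem}
Together with \cite{HNO}, this determines the lattice stick number of every
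alternating knot within a factor of three. It also strengthens Diao's theorem,
replacing length by the number of sticks and the coefficient $\frac14$ by $1$.
As the ropelength exceeds $\frac1{14}$ of the least lattice length
\cite{DEJ, D}, the ropelength of a nontrivial alternating knot exceeds
$\frac1{14}(c(K)+6)$. For a non-split alternating link $L$ with more than one
component, our proof gives $s_L(L)\geq \frac23(c(L)+6)$.

The second question is settled by the next theorem. Its knots include all
twist knots of even crossing number, and its smallest case is the equality
$s_L(4_1)=14$ of Huh and Oh \cite{HO1}.
\begin{theorem} \label{thm:exact}
Let $K$ be the $2$-bridge knot with Conway notation
$C(2a_1,\ldots,2a_{2g})$, where $g$ and the $a_i$ are positive integers. Then
$s_L(K)=2c(K)+6$.
\end{theorem}

Both lower bounds come from one inequality between $s_L(K)$ and the Kauffman
polynomial, valid for all nontrivial knots, which we prove in Section
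\ref{sec:main}. As in the work of Morton and Beltrami on the arc index
\cite{MB}, we estimate the degree in the framing variable from both sides. The
new feature is that our estimate is allowed to grow with the degree in the
other variable, at the rate $\frac12$. Any rate below $1$ would give a linear
bound for alternating knots, and $\frac12$ gives the sharp one. The proof uses
the classical Legendrian lift of a plane curve, whose relation to knot
polynomials was studied in \cite{CG, CGM}, and a skein induction. For other
skein proofs of degree bounds see \cite{Ru, Ng}. Right angles are essential in
our argument, and it does not answer Q1 for the ordinary stick number. Theorem
\ref{thm:exact} is proved in Section \ref{sec:exact}.

\section{Proof of main theorem} \label{sec:main}
We begin with the Kauffman polynomial \cite{K}, writing $t$ for its second
variable so that $x,y,z$ can denote coordinates. The polynomial
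$\Lambda_D(a,t)$ is the regular isotopy invariant of link diagrams which
equals $1$ on a circle without crossings, is multiplied by $a^{\pm1}$ when a
curl of sign $\pm1$ is added, and satisfies
\begin{equation} \label{eq:skein}
\Lambda_{D'}+\Lambda_{D''}=t\,(\Lambda_{D_0}+\Lambda_{D_\infty}).
\end{equation}
Here $D'$ and $D''$ differ by a crossing change, and $D_0$, $D_\infty$ are the
two smoothings of that crossing. If $D$ represents an oriented link $L$ and
has writhe $w(D)$, then $F_L=a^{-w(D)}\Lambda_D$ is an invariant of $L$.
Taking the mirror image replaces $a$ by $a^{-1}$. We say that $a^it^j$ {\em
occurs} in a polynomial if its coefficient is nonzero. If $L$ has $\mu$
components and $a^it^j$ occurs in $F_L$, then $j\geq 1-\mu$
\cite[Chapter 16]{L}.

We rely on two known theorems. The first is from \cite{T}; for its second
assertion see also \cite{Y, CR}.
\begin{theorem}[Thistlethwaite] \label{thm:T}
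Let $D$ be a link diagram with $c$ crossings. If $a^it^j$ occurs in
$\Lambda_D$, then $|i|+j\leq c$. If $D$ is connected, reduced and alternating,
then the highest and lowest exponents of $a$ in $\Lambda_D$ differ by $c$.
\end{theorem}

A smooth link is {\em Legendrian} for a contact form if it is tangent to the
kernel of the form. Its {\em Thurston--Bennequin number} $tb$ is its linking
number with its push-off along a vector field which lies in this kernel and is
transverse to the link. The second theorem is from \cite{R}; see
\cite[Corollary 2]{Ng} for a proof for links in our conventions.
\begin{theorem}[Rudolph] \label{thm:R}
Let $L$ be an oriented Legendrian link for the form $dz-y\,dx$. If $a^it^j$
occurs in $F_L$, then $i\leq -tb(L)-1$.
\end{theorem}
The same statement holds for the form $\alpha=\sin z\,dx+\cos z\,dy$. Indeed,
$\alpha$ is the pull-back of $dz-y\,dx$ by the orientation preserving
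diffeomorphism
\[ (x,y,z)\longmapsto (z,\; x\cos z-y\sin z,\; x\sin z+y\cos z) \]
of $\mathbb{R}^3$.

The lower bound in Theorem \ref{thm:main} will follow from Theorem \ref{thm:T}
and the following inequality.
\begin{theorem} \label{thm:key}
Let $P$ be an oriented lattice link with $n$ sticks, none of whose components
lies in a plane. If $a^it^j$ and $a^{i'}t^{j'}$ occur in $F_P$, then
\[ n\geq 2(i-i')-(j+j')+6 . \]
\end{theorem}

To prove it we introduce a class of diagrams suited to the relation
\eqref{eq:skein}. A smooth link diagram in the $xy$-plane is {\em rectilinear}
if it is made of line segments parallel to the axes, joined by disjoint short
arcs which contain no crossing and along which the tangent turns monotonically
through a right angle. These arcs are its {\em corners}. We may also mark
finitely many points in the interiors of the segments, away from the
crossings. Corners and marked points are called {\em nodes}, and they divide
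the diagram into straight {\em edges}. Two edges cross at most once, and only
if they are perpendicular.

A {\em layered diagram} is a rectilinear diagram together with a set of nodes,
called {\em cuts}, which contains all the marked points, and a real number
$h(e)$ for each edge $e$, called its {\em height}, subject to two rules:
\begin{enumerate}
\item[(L1)] At each crossing the overpassing edge is strictly higher than the
underpassing edge.
\item[(L2)] At each corner which is not a cut, the two edges have different
heights, and one turns right in passing from the lower edge to the higher
edge.
\end{enumerate}
The {\em weight} of a layered diagram $D$ is
\[ W(D)=\tfrac14\,(\text{number of corners})
       +\tfrac12\,(\text{number of cuts}). \]
A corner which is a cut is counted in both terms. For a Laurent polynomial
$f$, let $d(f)$ be the maximum of $i-\frac{j}{2}$ over the monomials $a^it^j$
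occurring in $f$, with $d(0)=-\infty$. Then $d(tf)=d(f)-\frac12$ and
$d(f_1\pm f_2)\leq\max\{d(f_1),d(f_2)\}$.

\begin{lemma} \label{lem:layer}
Every layered diagram $D$ satisfies $d(\Lambda_D)\leq W(D)-\frac32$.
\end{lemma}
\begin{proof}
Let $h$ be the height function of $D$, and put $W=W(D)$. We first construct a
layered diagram $D^*$, with the same projection, nodes and cuts as $D$, for
which the inequality follows from Theorem \ref{thm:R}.

Orient each component $C$ so that its rotation number $\rho(C)$ is
nonnegative. Thus $4\rho(C)$ is the number of left turns minus the number of
right turns. Let $m$ be the number of corners of $C$, and let $W(C)$ be the
contribution of $C$ to $W$. Choose a node $v_C$ on $C$ as follows. If $C$ has
a cut, let $v_C$ be a cut. Then $\rho(C)\leq \frac m4$ and
$W(C)\geq \frac m4+\frac12$. If $C$ has no cut, then by (L2) the height drops
at every left turn. Since $C$ is closed, it must have a right turn, and we let
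$v_C$ be such a corner. Then $\rho(C)\leq\frac{m-2}{4}$ and $W(C)=\frac m4$.
In both cases
\begin{equation} \label{eq:rho}
\rho(C)+\tfrac12\leq W(C).
\end{equation}

Let $\varphi$ be a continuous choice of the direction angle of the tangent
vector on $C\setminus v_C$, and put $h^*(e)=-\varphi(e)$ for each edge $e$ of
$C$. At the corners other than $v_C$, the function $h^*$ increases at right
turns and decreases at left turns, so (L2) holds. If $v_C$ is not a cut, it is
a right turn, and $h^*$ increases across it by $2\pi\rho(C)+\frac\pi2>0$. So
(L2) holds there also. Perpendicular edges have different values of $h^*$.
Hence (L1) determines the crossings of a layered diagram $D^*$ with heights
$h^*$.

Now insert $\rho(C)$ small clockwise curls at $v_C$, for each $C$. Every
component then has rotation number zero, so its direction angle $\varphi$ is a
smooth real function on the whole component. We choose this function to have
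the same values as before at the original crossings. The points
$(x,y,-\varphi)$ form a smooth link $L$, which is embedded because the two
branches at a crossing are not parallel. Its tangent vector is proportional to
$(\cos z,-\sin z,*)$, so $L$ is Legendrian for $\alpha$. The diagram of $L$ is
$D^*$ with $\sum_C\rho(C)$ curls added. The vertical vector field lies in the
kernel of $\alpha$ and is transverse to $L$, so $tb(L)$ is the writhe of this
diagram. Whatever the signs of the curls are, we get
\[ tb(L)\geq w(D^*)-\sum_C\rho(C). \]
Suppose that $a^it^j$ occurs in $\Lambda_{D^*}=a^{w(D^*)}F_L$. Theorem
\ref{thm:R} gives $i\leq\sum_C\rho(C)-1$, and we have $j\geq1-\mu$, where
$\mu$ is the number of components. By \eqref{eq:rho},
\begin{equation} \label{eq:star}
d(\Lambda_{D^*})\leq\sum_C\left(\rho(C)+\tfrac12\right)-\tfrac32
\leq W-\tfrac32 .
\end{equation}

We now prove the lemma by induction on the number of crossings. If there is no
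crossing, then $\Lambda_D=\Lambda_{D^*}$ and we are done. Otherwise consider
the height functions $h_\lambda=(1-\lambda)h+\lambda h^*$ for
$0\leq\lambda\leq1$. They all satisfy (L2), which is a system of strict linear
inequalities. We say that a crossing is {\em tied} when its two edges have
equal heights.

After a small perturbation of $h$, no two crossings are tied for the same
$\lambda$. To see this, let $\Delta_1$ and $\Delta_2$ be the height
differences at two crossings. They are independent linear functions of the
heights, and neither vanishes at $h^*$. If both vanish at some $h_\lambda$,
then $\Delta_1(h)\Delta_2(h^*)=\Delta_2(h)\Delta_1(h^*)$. So it is enough for
$h$ to avoid finitely many hyperplanes.

As $\lambda$ increases, $D$ therefore changes into $D^*$ by single crossing
changes. Let $D'$ and $D''$ be the diagrams just before and just after one of
them, at which the edges $e$ and $f$ are tied for $h_\lambda$. Each of the
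smoothings $D_0$ and $D_\infty$ is a rectilinear diagram with two new corners.
Give it the old cuts and the heights inherited from $h_\lambda$. All
inequalities required at the remaining crossings and at the old corners hold
strictly. The edges $e$ and $f$ have been divided into four edges of equal
height, each of which meets exactly one new corner. So an arbitrarily small
change of these four heights makes (L2) hold at both new corners, and no new
cut is needed.

Thus $D_0$ and $D_\infty$ are layered diagrams of weight $W+\frac12$ with
fewer crossings than $D$. By \eqref{eq:skein} and the induction hypothesis,
\[ d(\Lambda_{D'}+\Lambda_{D''})
   \leq\left(W+\tfrac12-\tfrac32\right)-\tfrac12=W-\tfrac32 . \]
Hence $d(\Lambda_{D''})\leq W-\frac32$ implies $d(\Lambda_{D'})\leq
W-\frac32$. Starting from \eqref{eq:star} and going back through the crossing
changes, we obtain $d(\Lambda_D)\leq W-\frac32$.
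\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We speak of $x$-, $y$- and $z$-sticks according to their directions. The
$z$-sticks are {\em vertical} and the others are {\em horizontal}. An {\em
$x$-level} is a connected component of what remains of $P$ when the interiors
of the $x$-sticks are deleted, and $y$- and $z$-levels are defined likewise.
By hypothesis each component of $P$ has sticks in all three directions, so
every level is an arc and not a closed curve. The coordinate $x$ is constant
on an $x$-level. We can change its value slightly, independently for each
$x$-level, by adjusting the lengths of the adjacent $x$-sticks. The same
applies to the other two coordinates.

Traverse a vertical stick upward, and compare the direction of the horizontal
stick before it with that of the horizontal stick after it, as seen from
above. The vertical stick is {\em type-I} if we turn right, {\em type-II} if
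we turn left, {\em type-III} if the two directions agree, and {\em type-IV} if
they are opposite. Let $n_1,\ldots,n_4$ be the numbers of sticks of these
types, and let $n_0$ be the number of {\em flat vertices}, at which two
horizontal sticks meet. Counting the vertices of $P$, we have
\begin{equation} \label{eq:n}
n=n_0+2(n_1+n_2+n_3+n_4).
\end{equation}

We remove the type-IV sticks in two ways. Let $P^+$ be obtained by inserting a
very short horizontal stick at the top of each type-IV stick, perpendicular to
its two neighbors, so that on the way up the reversal of direction becomes two
left turns. This is possible for the following reason. A type-IV stick between
two $x$-sticks lies in a $y$-level. Divide this level at the tops of all such
sticks, translate the pieces slightly in the $y$-direction, and join them by
short $y$-sticks. Since the level is an arc, the direction of each short stick
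can be prescribed. The type-IV sticks between two $y$-sticks are treated in
the same way, using $x$-levels. Define $P^-$ similarly, with two right turns.
Both $P^+$ and $P^-$ are equivalent to $P$.

By a further perturbation, we may assume that distinct $x$-levels of $P^\pm$
have distinct $x$-coordinates, and likewise for $y$. As there is no type-IV
stick, each $x$- or $y$-level projects monotonically onto a segment or a point
of the $xy$-plane. Each vertex lies on both an $x$-level and a $y$-level. It
follows that, apart from the collapsing of vertical sticks, the only multiple
points of the projection are transverse double points between the interiors of
horizontal sticks. Rounding the corners, we get rectilinear diagrams $D^\pm$
of $P^\pm$. We claim that
\begin{equation} \label{eq:w}
w(D^+)-w(D^-)=n_4 .
\end{equation}
The writhe of $D^\pm$ is the linking number of the rounded link with its
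push-off along the horizontal normal vector pointing to the left of the
projection. Carry these two framings to $P$ by shrinking the short sticks.
They agree away from the type-IV sticks. As we climb a type-IV stick, the
normal vector rotates about it through the angle $\pi$, counterclockwise from
above for $P^+$ and clockwise for $P^-$. So along each of these sticks the
framing from $P^+$ has one more right-handed full twist than the framing from
$P^-$. This proves \eqref{eq:w}.

Next we make $D^+$ a layered diagram. Mark the images of the type-III sticks,
so that the edges of $D^+$ correspond to the horizontal sticks of $P^+$. Let
the cuts be the nodes coming from type-II and type-III sticks, and let the
height of an edge be the $z$-coordinate of its stick. Then (L1) holds, and
(L2) holds at the corners coming from type-I sticks. At a flat vertex the two
heights are equal. But each $z$-level is an arc, so by slightly changing the
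heights of its edges one after another we can make (L2) hold at all flat
vertices.

The link $P^+$ has $n_0+n_4$ flat vertices, and it has $n_1$, $n_2+n_4$ and
$n_3$ sticks of type-I, II and III, respectively. Hence the weight of $D^+$ is
\[ W^+=\tfrac14(n_0+n_1+n_2+2n_4)+\tfrac12(n_2+n_3+n_4). \]
Reflection in the $xy$-plane exchanges type-I and type-II. Applied to the
reflection of $P^-$, the same construction therefore gives a layered diagram
of the mirror image of $P$, with writhe $-w(D^-)$ and weight
\[ W^-=\tfrac14(n_0+n_1+n_2+2n_4)+\tfrac12(n_1+n_3+n_4). \]
By \eqref{eq:n}, we have $W^++W^-=\frac n2+n_4$. Lemma \ref{lem:layer},
applied to these two diagrams, gives
\[ i-\tfrac j2\leq W^+-w(D^+)-\tfrac32, \qquad
   -i'-\tfrac{j'}2\leq W^-+w(D^-)-\tfrac32 . \]
Adding them and using \eqref{eq:w}, we conclude that
$(i-i')-\frac12(j+j')\leq\frac n2-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
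Let $D$ be a connected reduced alternating diagram with $c$ crossings. By
Theorem \ref{thm:T}, there are monomials $a^it^j$ and $a^{i'}t^{j'}$ occurring
in $\Lambda_D$ with $i-i'=c$, and they satisfy
\[ j+j'\leq(c-i)+(c+i')=c . \]
Multiplication by a power of $a$ changes neither $i-i'$ nor $j+j'$. So by
Theorem \ref{thm:key}, every lattice link of this link type without a planar
component has at least $2c-c+6=c+6$ sticks. A nontrivial knot does not lie in
a plane, and the first assertion follows.

For the assertion about links made in Section \ref{sec:intro}, note that a
lattice link with $n$ sticks has at most $\frac n4$ components. A planar
component can be made non-planar by lifting one of its sticks slightly out of
its plane, at the cost of two more sticks. Hence $n+\frac n2\geq c+6$.

For the second assertion we use a plain weave. Let $m\geq5$ be odd. For
$k=1,\ldots,m$, let $A_k$ be the $y$-stick
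$\{k\}\times[0,m+1]\times\{(-1)^k\}$. For $l=1,\ldots,m$, let $B_l$ be the
following arc, which projects onto $[0,m+1]\times\{l\}$. If $l$ is odd, $B_l$
is a single $x$-stick at height $0$. If $l$ is even, it consists of $m$
$x$-sticks, the $k$-th at height $2(-1)^k$, joined by $m-1$ vertical sticks at
$x=\frac32,\frac52,\ldots,m-\frac12$. Then $B_l$ passes over $A_k$ exactly
when $k+l$ is even.

Join $A_k$ to $A_{k+1}$ in the plane $y=m+1$ for odd $k$ and in the plane
$y=0$ for even $k$. Join $B_l$ to $B_{l+1}$ in the plane $x=m+1$ for odd $l$
and in the plane $x=0$ for even $l$. Each connection takes one horizontal and
one vertical stick. We now have two arcs. Join their ends around the corners
$(0,0)$ and $(m+1,m+1)$ of the square, using three sticks at each corner. The
result is a lattice knot $K_m$ whose number of sticks is
\[ m+\frac{m+1}{2}+\frac{m-1}{2}(2m-1)+4(m-1)+6=m^2+4m+3 . \]
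Its diagram is alternating and has $m^2$ crossings, of which $(1,1)$ and
$(m,m)$ are curls. At each of the other crossings, two adjacent quadrants
belong to faces which are unit squares, so the crossing is not nugatory.
Removing the two curls leaves a reduced alternating diagram, and such a
diagram realizes the crossing number \cite[Chapter 5]{L}. Thus
$c(K_m)=m^2-2$, and $s_L(K_m)\leq c(K_m)+4\sqrt{c(K_m)+2}+5$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}} \label{sec:exact}
Neither $s_L$ nor $c$ distinguishes a knot from its mirror image. Up to mirror
image, the standard reduced alternating diagram of $K$ is obtained from the
pure $4$-braid
\begin{equation} \label{eq:plat}
\sigma_2^{2a_1}\sigma_3^{-2a_2}\cdots\sigma_2^{2a_{2g-1}}\sigma_3^{-2a_{2g}}
\end{equation}
by joining the strands in the pairs $\{1,2\}$, $\{3,4\}$ at the beginning and
in the pairs $\{2,3\}$, $\{1,4\}$ at the end. Put
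$A=a_1+a_3+\cdots+a_{2g-1}$ and $B=a_2+a_4+\cdots+a_{2g}$, so that
$c(K)=2A+2B$.

We first prove the lower bound. Let $H(v,t)$ be the HOMFLY polynomial, with
skein relation $v^{-1}H_+-vH_-=tH_0$, and put $p_K(v)=H_K(v,0)$. We use two
standard facts \cite[Chapter 16]{L}. For a knot $K$, the polynomial $F_K(a,0)$
is obtained from $p_K(v)$ by substituting $v^2=-a^{-2}$. For a link of two
trivial components with linking number $\ell$, the coefficient of $t^{-1}$ in
$H$ is $(v^{-1}-v)v^{2\ell}$.

Strand $3$ is oriented oppositely to strands $2$ and $4$. So we may assume
that the crossings of $\sigma_2$ are positive and those of $\sigma_3$ are
negative. Changing a crossing in the first twist region reduces $a_1$ by one.
Its oriented smoothing is a link of two trivial components, one containing
strands $2,3$ and the other containing strands $1,4$, with linking number
$-B$. When $a_1$ has been reduced to zero, we are left with
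$K'=C(2a_3,\ldots,2a_{2g})$, which is trivial if $g=1$. Applying the skein
relation $a_1$ times, we get
\[ p_K(v)=v^{2a_1}p_{K'}(v)+(1-v^{2a_1})v^{-2B}. \]
By induction on $g$, the highest and lowest exponents in $p_K$ are $2A$ and
$-2B$. Theorem \ref{thm:key}, with $j=j'=0$ and $i-i'=c(K)$, now gives
$s_L(K)\geq2c(K)+6$.

For the upper bound we let one strand spiral outward around the coordinate
axes. Consider the words
\[ X=y^-z^-y^+z^+,\qquad Z=y^-x^-y^+x^+,\qquad
   \omega=X^{a_1}Z^{a_2}\cdots X^{a_{2g-1}}Z^{a_{2g}} . \]
The word $\omega$ has $N=2c(K)$ letters. Put $R=N+1$ and $q_0=(1,1,1)$. For
$k=1,\ldots,N$, obtain $q_k$ from $q_{k-1}$ by changing the coordinate named
in the $k$-th letter to $\pm(k+1)$, with the sign of that letter. Thus
\[ q_1=(1,-2,1),\qquad q_2=(1,-2,-3),\qquad q_3=(1,4,-3), \]
and $q_N=(R,N,\zeta)$ for some $0<\zeta<N$. Let $M$ be the polygonal arc
$q_0q_1\cdots q_N$, and close it up to a polygon $Q$ by the path
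\[ q_N,\ (R,0,\zeta),\ (R,0,0),\ (0,0,0),\ (0,R,0),\ (0,R,R),\ (0,0,R),\
   (0,0,1),\ q_0 . \]

We check that $Q$ represents $K$ or its mirror image. Let $\|\cdot\|$ be the
maximum norm, and let $S_r$ be its sphere of radius $r$. Consecutive letters
of $\omega$ name different coordinates. Hence along $q_{k-1}q_k$ the norm is
at first equal to $k$ and then increases strictly to $k+1$. So $M$ meets each
$S_r$, $1\leq r\leq R$, in one point or one segment. It also misses the
coordinate axes. After a small isotopy, the positive $y$-axis, the positive
$x$-axis, $M$ and the positive $z$-axis are therefore the strands $1,2,3,4$ of
a spherical braid between $S_1$ and $S_R$.

Project radially to the unit sphere, and join the initial points of the four
strands in this cyclic order by shortest arcs. Up to isotopy, the rest of $Q$
joins the pairs $\{1,2\}$, $\{3,4\}$ along these arcs at the inner end of the
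braid, and the pairs $\{2,3\}$, $\{1,4\}$ along these arcs at the outer end.
Each block $X$ or $Z$ begins and ends in the open positive octant. During $X$,
strand $3$ stays in the hemisphere $x>0$ and goes once counterclockwise around
strand $2$, as seen from outside. During $Z$, it stays in the hemisphere $z>0$
and goes once clockwise around strand $4$. So the braid is \eqref{eq:plat} or
its mirror image, as required.

Finally we shorten $Q$. Push it successively across the quadrilateral with
vertices $(0,0,1)$, $q_0$, $q_1$, $(0,-2,1)$, the rectangle
$\{0\}\times[-2,0]\times[1,R]$, and the rectangle
$[0,1]\times\{-2\}\times[-3,1]$. Each of these disks meets the current polygon
only in the boundary arc which is being replaced. Indeed, the part of $M$
beyond $q_3$ has norm at least $4$ and meets the plane $x=0$ only where
$|y|\geq4$, and for the remaining sticks this is seen from their coordinates.
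The three moves replace the path from $(0,R,R)$ to $q_2$ by
\[ (0,R,R),\ (0,-2,R),\ (0,-2,-3),\ q_2 . \]
We obtain a lattice knot with $N-2$ sticks from $q_2$ to $q_N$ and eight
sticks from $q_N$ back to $q_2$. Therefore $s_L(K)\leq N+6=2c(K)+6$, which
completes the proof. \qed

\end{document}
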